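# Deciding Equality of Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** When termination is asymptotic, the result of a program is a limit, and two programs are equivalent if their limits coincide. For first-order probabilistic programs with output, deciding equivalence amounts to multiplicity equivalence of context-free grammars, a problem that has been open for decades. We give an abstract technique for showing that two different limits already differ on an output made of polynomially many periodic blocks.

As an application, equality of limits is decidable in PSPACE for programs that combine linear recursion with a counter. This settles equivalence for probabilistic one-counter automata, for weighted and for unambiguous real-time one-counter automata, and for unambiguous linear grammars. The last problem is in coRP.

## 1 Introduction

A probabilistic program delivers its result gradually. The result is a distribution over outputs, and in general no finite reduction reaches it. Faggian and Guerrieri [6] give criteria which ensure that this limit is well defined and that a strategy converges to it. Once limits are available, the basic question about program transformations can be asked: *do two given programs have the same limit?* Here we look for an algorithm that answers it.

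**Where the problem lies.** With higher-order recursion there is no such algorithm, even under simple types. Almost-sure termination is undecidable for probabilistic recursion schemes of order 2 [9]. Without probabilities, equality of Böhm trees of λY-terms is undecidable [21]. At the other end, finite-state programs are handled by linear algebra [16].

In between are first-order recursive programs, that is, probabilistic pushdown automata. Their equivalence problem is interreducible with multiplicity equivalence of context-free grammars [7], which contains equivalence of unambiguous grammars. There are two classical restrictions of a stack: to a *counter*, and to *linear recursion*, with at most one recursive call per rule. To our knowledge, the problem was open under each of them.

**From limits to witnesses.** Two programs with the same limit need not simulate each other, and an output need not determine the run that produced it. So we do not compare runs. We study the *witnesses*, the outputs to which the two limits give different probabilities. Some witness always has a rigid shape, and all words of that shape can be tested at once.

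**Content and contributions.** Section 2 defines the programs. The core of the paper is Section 3, which gives two abstract criteria for the existence of a rigid witness. Section 4 verifies them and proves the main result.

> *Equality of limits is decidable in PSPACE for probabilistic programs with linear recursion and a counter. Without the counter it is in coRP, and inequivalent programs differ on an output of cubic length.*

Silent steps and zero tests are allowed, and no termination assumption is made. Section 5 derives the consequences for automata, grammars and streams. It also decides, for almost-surely terminating one-counter systems, a question at the centre of [6]: whether the result is well defined when reduction is non-deterministic.

We do not solve the problem for unrestricted first-order recursion.

### 1.1 An example

Write ε for termination, and consider the procedures

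$$P\to[\tfrac12\,aP,\ \tfrac12\,P'],\qquad P'\to[\tfrac12\,bP',\ \tfrac12\,\varepsilon],$$

$$G\to[\tfrac14\,aGb,\ \tfrac14\,\varepsilon,\ \tfrac14\,aH,\ \tfrac14\,H'b],\qquad H\to[\tfrac12\,aH,\ \tfrac12\,\varepsilon],\qquad H'\to[\tfrac12\,H'b,\ \tfrac12\,\varepsilon].$$

Both $P$ and $G$ output $a^ib^j$ with probability $2^{-i-j-2}$. Yet $P$ is finite-state, while $G$ accumulates pending $b$'s, which it could also keep in a counter. An observer who has seen $a^i$ cannot tell how many are pending.

## 2 Programs and their Limits

### 2.1 Quantitative rewriting

We recall the setting of [5, 6]. A *quantitative abstract rewriting system* (QARS) is a rewriting relation with an observation map $\mathtt{obs}$ into an ω-cpo, such that no step decreases the observation. The *limit* of a reduction sequence is the supremum of its observations. The *result* $[\![t]\!]$ is the greatest limit of a sequence from $t$, if there is a greatest one.

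A *multi-distribution* is a finite multiset $[p_it_i]_i$ of terms with positive weights of sum at most 1. Steps from terms to multi-distributions are extended by *full lifting*: each non-normal component makes a step, and normal components stay as they are.

### 2.2 Linear recursion over a counter

Fix a nonempty finite output alphabet $A$. All probabilities in rules are rational.

**Definition 1.** A *system* has a finite set of *procedures* and a finite set $Q$ of *states*, with $\mathsf{stop}\in Q$. A *configuration* is a pair $\langle q,h\rangle$ with $q\in Q$ and $h\in\mathbb N$.

- Each procedure has a nonempty finite set of rules. A rule is a finite distribution over expressions $uZv$, where $u,v\in A^*$ and $Z$ is a procedure or a configuration $\langle q,0\rangle$.
- Each state has a nonempty finite set of *positive rules*. Each state other than $\mathsf{stop}$ also has a nonempty finite set of *zero rules*. These rules are distributions $\rho$ over triples $(b,r,\delta)\in(A\cup\{\varepsilon\})\times Q\times\{-1,0,1\}$, with $\delta\ge0$ in zero rules.

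A *program* is a system in which all these sets of rules are singletons. It is *linear* if the only configuration it calls is $\langle\mathsf{stop},0\rangle$. It is *one-counter* if it has no procedures.

Terms have the form $uZv$, where $Z$ is a procedure or a configuration. A procedure is rewritten in place by one of its rules. A configuration is rewritten by

$$u\langle q,h\rangle v\ \to\ [\,\rho(b,r,\delta)\ \ ub\langle r,h+\delta\rangle v\,]_{b,r,\delta},$$

where $\rho$ is a zero rule of $q$ if $h=0$, and a positive rule of $q$ otherwise.

The normal forms are the terms $u\langle\mathsf{stop},0\rangle v$, and the *output* of such a term is $uv$. We observe the subdistribution of outputs of the normal components, and so obtain a QARS. In a program, $[\![Z]\!](w)$ is the probability that $Z$ terminates with output $w$. Termination at a positive counter value can be programmed by emptying the counter silently.

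Two programs can be merged into one. The *equality problem* is therefore: given a program and two procedures or configurations $Z,Z'$ (with counter 0), is $[\![Z]\!]=[\![Z']\!]$?

## 3 A Proof Technique for Equality of Limits

This section is independent of the syntax. A *series* over a field $K$ is a map $f:A^*\to K$. We extend it linearly to non-commutative polynomials. A *witness* of $f$ is a word $w$ with $f(w)\ne0$.

Order words by length, and words of equal length lexicographically. This well-order $\prec$ is compatible with concatenation, and each nonzero series has a *least witness*. For a family of operators $(T_a)_{a\in A}$ we put $T_{a_1\cdots a_j}=T_{a_1}\cdots T_{a_j}$, and extend this notation linearly. Operators act on the right.

A word $w$ *has period* $p\ge1$ if $w_i=w_{i+p}$ whenever both letters exist. In particular, every word of length at most $p$ has period $p$.

**Definition 2.** A word is *$k$-simple* if it is a product of at most $k$ words, each having a period at most $k$.

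A $k$-simple word can be arbitrarily long.

### 3.1 Simple witnesses via growth

We need a finite form of the Morse–Hedlund theorem [13].

**Lemma 3.** Let $P\ge1$ and $\ell>3P$. A word $x$ with at most $P$ distinct factors of length $\ell$ is a product of at most three words, each having a period at most $\ell$.

*Proof.* Let $N=|x|$. If $N<\ell+P$, split $x$ into two words of length at most $\ell$.

Otherwise, take $1\le i\le N-\ell-P+1$. Two of the factors of length $\ell$ starting at $i,\dots,i+P$ coincide, say those starting at $s<s'$. So $x[s..s'+\ell-1]$ has period $s'-s\le P$, and it contains $x[i+P..i+3P]$. Hence every factor of length $2P+1$ of
$$y=x[P+1..N-\ell+2P+1]$$
has a period at most $P$.

Let $p\le P$ be a period of the first such factor. We show $y_j=y_{j-p}$ by induction on $j>2P+1$. Let $q\le P$ be a period of $y[j-2P..j]$. Then
$$y_j=y_{j-q}=y_{j-q-p}=y_{j-p},$$
where the middle equality is the induction hypothesis. So $y$ has period $p$. The prefix and suffix of $x$ around $y$ have length at most $\ell$. ∎

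**Definition 4.** Let $c,e\ge1$ be integers. A family $(T_a)_{a\in A}$ of linear operators on a $K$-vector space $V$ is *$(c,e)$-thin* if there are operators $(L_a)_{a\in A}$ on $V$ and a subspace $E\subseteq V$ such that:

1. *Linear growth:* $\dim\operatorname{span}\{L_u:|u|\le\ell\}\le c\ell$ for all $\ell\ge1$;
2. *Finite defect:* $\dim E\le e$, and $V(T_a-L_a)\subseteq E$ for all $a$.

For a counter, $L_a$ will be the behaviour without zero tests, and $E$ will account for the tests.

**Theorem 5 (Growth criterion).** Let $(T_a)$ be $(c,e)$-thin, let $v\in V$, and let $\varphi$ be a linear form on $V$. If the series $f(w)=vT_w\varphi$ is nonzero, its least witness is $51c^2e$-simple.

*Proof.* Call a word $u$ *reducible* if $L_u\in\operatorname{span}\{L_{u'}:u'\prec u\}$. The operators $L_u$ of irreducible words are linearly independent. So at most $12c^2$ irreducible words have length at most $12c$. Fix a length $\ell$ with $6c<\ell\le12c$ at which there are at most $2c$ irreducible words.

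*Reducible words are bottlenecks.* Let $E'=\operatorname{span}\{yL_u:y\in E,\ |u|\le\ell\}$. Then $\dim E'\le ec\ell\le12c^2e$. For $u=a_1\cdots a_j$ with $j\le\ell$, we have
$$T_u-L_u=\sum_{i=1}^jT_{a_1\cdots a_{i-1}}(T_{a_i}-L_{a_i})L_{a_{i+1}\cdots a_j},$$
so $V(T_u-L_u)\subseteq E'$. For each reducible $u$ of length $\ell$, choose a polynomial
$$g_u=u-\sum_{u'\prec u}\lambda_{u'}u'\qquad\text{with }L_{g_u}=0.$$
Then $T_{g_u}=T_{g_u}-L_{g_u}$ maps $V$ into $E'$.

*The least witness has few bottlenecks.* Let $w$ be the least witness. Scan it from the left, each time cutting out the first reducible factor of length $\ell$. This gives
$$w=x_0u_1x_1\cdots u_rx_r,$$
where each $u_i$ is reducible of length $\ell$ and no $x_i$ has such a factor. For $1\le j\le r$, put
$$G_j=x_0g_{u_1}x_1\cdots x_{j-1}g_{u_j},\qquad S_j=x_ju_{j+1}\cdots u_rx_r.$$
The polynomial $G_jS_j$ is $w$ plus a combination of words $\prec w$. Hence $f(G_jS_j)=f(w)\ne0$. For $i<j$, all words of $G_iS_j$ are shorter than $w$, so $f(G_iS_j)=0$.

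The matrix with entries $(vT_{G_i})\,T_{S_j}\varphi$ is thus triangular with nonzero diagonal, and the vectors $vT_{G_i}$ are linearly independent. They lie in $E'$, so $r\le12c^2e$.

Each $x_i$ has at most $2c$ distinct factors of length $\ell$. By Lemma 3, $w$ is a product of at most $r+3(r+1)\le51c^2e$ words, each having a period at most $12c$. ∎

### 3.2 Simple witnesses via linear recursion

Linear recursion consumes a word from both ends, and it can record exponentially many different pending outputs. We need a different count.

**Theorem 6 (Recursion criterion).** Let $B_a,C_a$ be $n\times n$ matrices over $K$. Let $\mathbf X,\mathbf Y:A^*\to K^n$ satisfy
$$\mathbf X(w)=B_a\mathbf X(w')+C_b\mathbf X(w'')+\mathbf Y(w)\qquad\text{whenever }w=aw'=w''b,\quad a,b\in A.\tag{1}$$
Let $\alpha$ be a row vector, and suppose that $f=\alpha\mathbf X$ is nonzero.

1. If $\mathbf Y(w)=0$ for all $w\ne\varepsilon$, the least witness of $f$ has length less than $36n^3$.
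2. If the coordinates of $\mathbf Y$ are $\mathbf Y_s(w)=v_sT_w\varphi$, for a $(c,e)$-thin family $(T_a)$, then $f$ has a $(102c^2en+2)$-simple witness.

*Proof.* Put $\kappa=2n-1$. Let $R$ be the polynomial ring over $K$ in commuting variables $\xi_{a,i},\eta_{a,i}$, for $a\in A$ and $1\le i\le\kappa$. They record the letters in the first and last $\kappa$ positions of a word. For a scalar or vector series $g$ and $0\le p,q\le\kappa$, define
$$g_{p,q}(u)=\sum g(a_{p+1}\cdots a_\kappa\;u\;b_\kappa\cdots b_{q+1})\prod_{i>p}\xi_{a_i,i}\prod_{i>q}\eta_{b_i,i},$$
where the sum ranges over all choices of the letters $a_i,b_i$.

*Step 1: eliminating the recursion.* For $p,q<\kappa$, equation (1) gives
$$\mathbf X_{p,q}=\Big(\sum_a\xi_{a,p+1}B_a\Big)\mathbf X_{p+1,q}+\Big(\sum_b\eta_{b,q+1}C_b\Big)\mathbf X_{p,q+1}+\mathbf Y_{p,q}.$$
Unfold this until the two indices sum to $\kappa$. Each $f_{p,q}$ with $p+q\le\kappa$ becomes an $R$-linear combination of

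- the $n(\kappa+1)=2n^2$ coordinates of $\mathbf X_{0,\kappa},\mathbf X_{1,\kappa-1},\dots,\mathbf X_{\kappa,0}$, and
- the coordinates of the $\mathbf Y_{p',q'}$ with $p'+q'<\kappa$.

The coefficients do not depend on the argument $u$. There are $n(2n+1)>2n^2$ pairs $(p,q)$ with $p+q\le\kappa$. So their coefficient vectors in $R^{2n^2}$ are linearly dependent over the fraction field $F$ of $R$. Clearing denominators, we get $\gamma_{p,q}\in R$, not all zero, and row vectors $\theta_{p,q}\in R^n$ such that
$$h\ :=\ \sum_{p+q\le\kappa}\gamma_{p,q}\,f_{p,q}\ =\ \sum_{p+q<\kappa}\theta_{p,q}\,\mathbf Y_{p,q}.\tag{2}$$

*Step 2: if $h=0$, the least witness $w$ of $f$ is $xyz$, where $|x|,|z|\le\kappa$ and $y$ has a period at most $\kappa$.* Let $N=|w|$. The claim is trivial if $N\le2\kappa$, so assume $N>2\kappa$. Let $l$ be the least value of $p+q$ with $\gamma_{p,q}\ne0$, and let $m=N+l$.

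Evaluate $h$ on the words $u$ of length $m-2\kappa$. The terms with $p+q>l$ vanish, because they apply $f$ to words shorter than $N$. Introduce commuting variables $t_{a,i}$ for $1\le i\le m$, and rename $\xi_{a,i}=t_{a,i}$ and $\eta_{a,i}=t_{a,m+1-i}$. This renaming is injective since $m>2\kappa$. Multiply the equation $h(u)=0$ by $\prod_jt_{u_j,\kappa+j}$ and sum over $u$. We obtain
$$\sum_{p=0}^{l}\gamma_{p,l-p}\,W_p=0,\qquad\text{where}\quad W_p=\sum_{|v|=N}f(v)\prod_{j=1}^Nt_{v_j,\,p+j}.\tag{3}$$

Order monomials lexicographically, giving priority to smaller positions and then to smaller letters. The leading monomial of $W_p$ is $\prod_jt_{w_j,p+j}$. The sum (3) has a nonzero summand, so two nonzero summands, with indices $p<p'$, have the same leading monomial.

The $\gamma$'s contain no variable at a position $i$ with $\kappa<i\le m-\kappa$. Comparing the two leading monomials at these positions gives $w_{i-p}=w_{i-p'}$. Hence
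$$y=w[\kappa+1-p'\,..\,m-\kappa-p]$$
has period $p'-p\le\kappa$. It is preceded by $\kappa-p'$ letters and followed by $\kappa+p-l$ letters, which proves the claim.

*Step 3: point 1.* The right side of (2) applies $\mathbf Y$ only to nonempty words, so $h=0$. Write $w=xyz$ as in Step 2. If $y$ is empty we are done.

Otherwise, build an automaton from a path reading $x$, a cycle of length at most $\kappa$ along which $y$ is read, and a path reading $z$ from the state where $y$ ends. It has $s\le3\kappa$ states, it accepts $w$, and it has at most one accepting path of each length.

Let $\mathbf Z_j(\sigma,\tau)$ be the sum of $\mathbf X(v)$ over the paths of length $j$ from $\sigma$ to $\tau$, where $v$ is the label of the path. By (1),
$$\mathbf Z_{j+1}(\sigma,\tau)=\sum_{\sigma\xrightarrow{a}\sigma'}B_a\mathbf Z_j(\sigma',\tau)+\sum_{\tau'\xrightarrow{b}\tau}C_b\mathbf Z_j(\sigma,\tau').$$
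This is a linear recurrence of dimension $ns^2$ with constant coefficients. The sequence $\alpha\mathbf Z_j(\text{initial},\text{final})$ vanishes for $j<N$ and equals $f(w)\ne0$ at $j=N$. By the Cayley–Hamilton theorem, $N<ns^2<36n^3$.

*Step 4: point 2.* If $h=0$, Step 2 suffices. Assume $h\ne0$, and extend scalars from $K$ to $F$. Put $T^\xi_i=\sum_a\xi_{a,i}T_a$ and $T^\eta_i=\sum_a\eta_{a,i}T_a$. The $s$-th coordinate of $\mathbf Y_{p,q}(u)$ is
$$\big(v_sT^\xi_{p+1}\cdots T^\xi_\kappa\big)\;T_u\;\big(T^\eta_\kappa\cdots T^\eta_{q+1}\varphi\big).$$
Grouping the right side of (2) by $q$, we get
$$h(u)=\sum_{q=0}^{\kappa-1}v'_qT_u\varphi'_q$$
for suitable vectors $v'_q$ and linear forms $\varphi'_q$ over $F$.

The diagonal action of $(T_a)$ on $(V\otimes_KF)^\kappa$ is $(c,\kappa e)$-thin. By Theorem 5 over $F$, the series $h$ has a $102c^2en$-simple witness $u$. The left side of (2) then shows that $f(xuz)\ne0$ for some $x,z$ of length at most $\kappa$. ∎

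### 3.3 Testing all simple words at once

A matrix is *substochastic* if it is nonnegative and its row sums are at most 1. Let $f$ be a real series with $\sum_w|f(w)|<\infty$, and let $M=(M_a)_{a\in A}$ be substochastic matrices of the same size. Then
$$f(M)=\sum_wf(w)M_w$$
converges absolutely.

**Lemma 7.** If such a series $f$ has a $k$-simple witness, then $f(M)\ne0$ for some substochastic matrices of size $k^2\times k^2$.

*Proof.* If the witness is empty, take $M=0$. Otherwise write it as $u_1\cdots u_r$, where $r\le k$ and each $u_i$ is nonempty with a period $p_i\le\min(k,|u_i|)$.

Take disjoint cycles, the $i$-th of length $p_i$ and labelled by the first $p_i$ letters of $u_i$. From the state where $u_i$ ends, add a transition reading the first letter of $u_{i+1}$, leading to the state that follows this letter on the next cycle. The initial state is the start of the first cycle, and the final state is where $u_r$ ends. This automaton accepts the witness and has at most $k^2$ states. Pad it with isolated states.

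Give each transition its own variable, ranging over $[0,\frac12]$. Let the $(\sigma,\tau)$ entry of $M_a$ be the sum of the variables of the $a$-transitions from $\sigma$ to $\tau$. Each state has at most two outgoing transitions, so $M_a$ is substochastic.

An accepting path is determined by the number of times it uses each transition. So distinct accepting paths give distinct monomials in the (initial, final) entry of $f(M)$. This entry is therefore an absolutely convergent power series with a nonzero coefficient, and it cannot vanish on the whole box. ∎

## 4 Equality of Limits for Probabilistic Programs

### 4.1 Counters are thin

The difficulty here is that silent steps can move the counter arbitrarily far between two output letters.

**Proposition 8.** For every program there are a $(3|Q|^3,\,|Q||A|)$-thin family $(T_a)$ over $\mathbb R$, vectors $v_q$ and a linear form $\varphi$ such that $[\![\langle q,0\rangle]\!](w)=v_qT_w\varphi$ for all $q$ and $w$.

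*Proof.* Let $\rho_p^+$ be the positive rule of $p$. Consider two Markov chains with output on $Q\times\mathbb Z$.

- The *tested* chain uses zero rules at level 0, halts at $\langle\mathsf{stop},0\rangle$, and uses positive rules at all other levels. From nonnegative levels it behaves as the program.
- The *free* chain uses positive rules at every level.

Let $T_a(\sigma,\tau)$ be the probability that the tested chain, started at $\sigma$, emits $a$ as its first letter and is at $\tau$ just after that step. Define $L_a$ likewise for the free chain. These substochastic kernels act on $V=\ell^1(Q\times\mathbb Z)$.

Let $v_q$ be the point mass at $\langle q,0\rangle$. Let $\varphi(\sigma)$ be the probability that the tested chain halts from $\sigma$ without emitting. This function is bounded, so it defines a linear form on $V$. The Markov property gives $[\![\langle q,0\rangle]\!](w)=v_qT_w\varphi$.

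*Finite defect.* Let $H(\sigma,q)$ be the probability of reaching level 0 for the first time in state $q$, before any emission. Time zero is included. The two chains agree until they are at level 0. Splitting runs at that moment gives
$$(T_a-L_a)(\sigma,\cdot)=\sum_qH(\sigma,q)\,(T_a-L_a)(\langle q,0\rangle,\cdot).$$
Take for $E$ the span of the $|Q||A|$ vectors $v_q(T_a-L_a)$.

*Linear growth.* Each $L_u$ is invariant under translation of the counter. It is therefore determined by the $Q\times Q$ matrix function
$$\widehat L_u(\zeta)_{pq}=\sum_{j\in\mathbb Z}L_u(\langle p,0\rangle,\langle q,j\rangle)\,\zeta^j\qquad(|\zeta|=1),$$
and $\widehat L_{uv}=\widehat L_u\widehat L_v$. For $b\in A\cup\{\varepsilon\}$, put $S_b(\zeta)_{pq}=\sum_\delta\rho_p^+(b,q,\delta)\zeta^\delta$.

Let $Q'$ be the set of states from which the free chain emits a letter with positive probability. Obtain $S$ from $S_\varepsilon$ by setting to zero the rows and columns outside $Q'$. A run that emits stays in $Q'$ until its first emission, so $\widehat L_a=\sum_{j\ge0}S^jS_a$.

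From $Q'$, an emission is possible within $|Q|$ steps. So the row sums of $S(1)^{|Q|}$ are less than 1. Hence $I-S(\zeta)$ is invertible on the unit circle, and
$$\widehat L_a=D^{-1}\operatorname{adj}(I-S)\,S_a,\qquad D=\det(I-S).$$
Both $D$ and the entries of $\operatorname{adj}(I-S)S_a$ are Laurent polynomials with exponents in $[-|Q|,|Q|]$. For $|u|\le\ell$, the entries of $D^\ell\widehat L_u$ thus have exponents in $[-|Q|\ell,|Q|\ell]$. These matrices span a space of dimension at most $|Q|^2(2|Q|\ell+1)\le3|Q|^3\ell$. ∎

### 4.2 Deciding equality

We use the following result of Renegar [15]. The truth of a prenex sentence over the ordered field of reals, with rational coefficients, polynomials of bounded degree and a fixed number of quantifier blocks, is decidable in PSPACE.

**Theorem 9 (Main).** The equality problem is in PSPACE. For linear programs it is in coRP, and two different limits of a linear program of size $s$ differ on a word of length $O(s^3)$.

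*Proof.* By adding two procedures, we may assume that we compare procedures $X$ and $X'$. Put $f=[\![X]\!]-[\![X']\!]$.

*Putting the program in the form (1).* With linearly many auxiliary procedures, we can make every outcome of a procedure rule have one of the forms $aZ$, $Za$, $Z$ or $\langle q,0\rangle$, where $Z$ is a procedure. Call the third form a *unit* outcome.

Some procedures may be unable to reach a non-unit outcome through unit outcomes. These have limit zero, and we omit them from the equations below. Let $\mathbf X(w)$ be the vector of the values $[\![Z]\!](w)$ of the $n$ remaining procedures. If $n=0$ then $f=0$.

Let $U$ be the matrix of probabilities of unit outcomes. Then $U^n$ has row sums less than 1, so $I-U$ is invertible. Conditioning on the first step gives equation (1) with an extra summand $U\mathbf X(w)$ on the right. Move this summand to the left and multiply by $(I-U)^{-1}$. We obtain (1), where each coordinate of $\mathbf Y$ is a linear combination of the series $[\![\langle q,0\rangle]\!]$. Moreover $f=\alpha\mathbf X$ for some $\alpha$.

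*Linear programs.* Here $\mathbf Y$ vanishes on nonempty words. By Theorem 6(1), $f=0$ if and only if the polynomials
$$\sum_{|w|=N}f(w)\prod_{i=1}^Nt_{w_i,i}\qquad(N<36n^3)$$
are all zero. Equation (1) evaluates each of them at an integer point in polynomial time, by dynamic programming over the intervals of $[1,N]$. A nonzero polynomial of degree $N$ vanishes at a uniformly random point with coordinates in $\{1,\dots,2N\}$ with probability at most $\frac12$ [17]. The case $N=0$ is checked directly. This gives a coRP algorithm.

*All programs.* By Proposition 8 and Theorem 6(2), if $f\neq0$ then $f$ has a $k$-simple witness, for an explicit $k$ polynomial in the size of the program. By Lemma 7,
$$f\ne0\iff[\![X]\!](M)\ne[\![X']\!](M)\ \text{ for some substochastic $k^2\times k^2$ matrices }M.\tag{4}$$

It remains to express the right side. Put $M_\varepsilon=I$ and $\Phi_Z=[\![Z]\!](M)$. Let $\Gamma_{pq}$ be the sum of $\Pr(\pi)\,M_{\mathrm{output}(\pi)}$ over the runs $\pi$ from $\langle p,1\rangle$ that end on first reaching level 0, in state $q$. Write $\Gamma^{(j)}$ for the $j$-th power of the block matrix $\Gamma$, so that $\Gamma^{(0)}$ is the identity. Let $\rho_p^0$ be the zero rule of $p$. Consider the equations
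$$
\begin{aligned}
\Gamma_{pq}&=\sum_{b,r,\delta}\rho_p^+(b,r,\delta)\,M_b\,\Gamma^{(\delta+1)}_{rq},\\
\Phi_{\langle\mathsf{stop},0\rangle}&=I,\\
\Phi_{\langle p,0\rangle}&=\sum_{b,r,\delta}\rho_p^0(b,r,\delta)\,M_b\sum_q\Gamma^{(\delta)}_{rq}\,\Phi_{\langle q,0\rangle}&&(p\ne\mathsf{stop}),\\
\Phi_Z&=\sum_ip_i\,M_{u_i}\Phi_{Z_i}M_{v_i}&&\text{for each rule }Z\to[p_i\,u_iZ_iv_i]_i.
\end{aligned}
$$
These equations describe the unique decomposition of a run into its first step and shorter runs. Their $j$-th iterate from zero sums the runs whose decomposition has depth at most $j$. By monotone convergence, $(\Gamma,\Phi)$ is their least nonnegative solution. All its entries are at most 1.

So the right side of (4) says the following. There exist substochastic $M$ and a nonnegative solution $(\Gamma,\Phi)$ with $\Phi_X\ne\Phi_{X'}$, such that every nonnegative solution for this $M$ is entrywise at least $(\Gamma,\Phi)$. This is an $\exists\forall$ sentence of polynomial size and degree at most 3, and Renegar's theorem applies. ∎

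## 5 More Case Studies

**Automata and grammars.** A *weighted real-time one-counter automaton* reads one letter per transition, changes its counter by at most one, and may test it for zero. Transitions carry rational weights, possibly negative. Final weights may depend on the state and on whether the counter is zero. The weight of a word is the sum over its runs of the product of their weights. An automaton or grammar is *unambiguous* if each word has at most one accepting run or derivation.

**Corollary 10.**

1. Equivalence of weighted real-time one-counter automata is in PSPACE. So is language equivalence of unambiguous real-time one-counter automata.
2. Language equivalence of unambiguous linear grammars is in coRP. Inequivalent grammars of total size $s$ differ on a word of length $O(s^3)$.

*Proof.* (1) Storing the sign of a run in the state, write the two series as $f_i=f_i^+-f_i^-$, where $f_i^\pm$ have nonnegative weights. We must compare $f_1^++f_2^-$ with $f_1^-+f_2^+$.

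Multiply all transition weights and final weights by a rational $\lambda>0$, small enough that their total in each state is at most 1. Read transitions as emitting steps, and final weights as steps that silently empty the counter and stop. Send the missing probability to a silent loop. With an initial fair choice, we get programs with limits
$$\tfrac12\lambda^{|w|+1}(f_1^++f_2^-)(w)\qquad\text{and}\qquad\tfrac12\lambda^{|w|+1}(f_1^-+f_2^+)(w).$$
Apply Theorem 9. An unambiguous automaton with weights 0 and 1 computes the characteristic function of its language.

(2) Remove useless nonterminals and split the rules as in the proof of Theorem 9. Unambiguity excludes cycles of unit rules, so $U$ is nilpotent. The numbers of derivations therefore satisfy (1), with $\mathbf Y$ zero on nonempty words. The argument for linear programs applies unchanged. ∎

**Streams.** A one-counter program that runs forever may still emit letters. Its behaviour is then a probability measure on finite and infinite words.

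**Corollary 11.** Equality of these measures for one-counter programs is in PSPACE.

*Proof.* The measure is determined by the probabilities $\pi(w)$ that the output has prefix $w$. Replace termination by a silent loop. At the start and after each letter, toss a fair coin, and on heads silently empty the counter and stop. The new program has limit $2^{-|w|-1}\pi(w)$, and Theorem 9 applies. ∎

**Uniqueness of limits.** We return to systems, in which a state may have several rules. The diamond property used in [6] is a sufficient condition for all reduction sequences to have the same limit. For one-counter systems there is an exact, decidable test.

**Theorem 12 (Main, non-deterministic reduction).** Consider a system without procedures and a configuration $\sigma_0=\langle q_0,0\rangle$. Assume that every maximal reduction sequence from $[\sigma_0]$ has a limit of total mass 1. Then whether $[\![\sigma_0]\!]$ is defined is decidable in PSPACE.

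*Proof.* Choose a default rule from each set of rules, and let $\mu_\sigma$ be the limit of the resulting program from $\sigma$. Write $w\mu$ for $\mu$ with $w$ prefixed to every output. For a rule $\rho$ applicable at $\sigma=\langle q,h\rangle$, put
$$\mu_\sigma^\rho=\sum_{b,r,\delta}\rho(b,r,\delta)\;b\,\mu_{\langle r,h+\delta\rangle}.$$
We claim that $[\![\sigma_0]\!]$ is defined if and only if
$$\mu_\sigma^\rho=\mu_\sigma\quad\text{for every reachable }\sigma\text{ and every applicable }\rho.\tag{5}$$

Assume (5). The quantity $\sum_ip_i\,w_i\mu_{\sigma_i}$, attached to the multi-distribution $[p_i\,w_i\sigma_i]_i$, is invariant under reduction and bounds the observation. So every limit is below $\mu_{\sigma_0}$, which is itself a limit.

Assume that (5) fails at $\sigma$ and $\rho$. Take a path to $\sigma$, with probability $p>0$ and output $w$. Consider two sequences that follow this path in one component. On reaching $\sigma$, one applies $\rho$ and the other applies the default rule. Everywhere else both use default rules. Their limits differ by $p\,(w\mu_\sigma^\rho-w\mu_\sigma)\ne0$. Distinct distributions of mass 1 have no common upper bound among subdistributions, so there is no greatest limit.

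To test (5), build two one-counter programs. Both start by exploring the system from $\sigma_0$. At each step they choose an applicable rule $\rho$ uniformly, and toss a fair coin between two actions:

- *Continue:* sample a transition from $\rho$ and perform it, emitting a fresh letter that names the rule and the transition.
- *Test:* emit a fresh letter that names $\rho$. The first program then applies $\rho$ and runs the default program. The second just runs the default program.

If the exploration reaches $\langle\mathsf{stop},0\rangle$, both programs stop. The prefix of fresh letters determines the tested pair $(\sigma,\rho)$, and it has the same positive probability in both programs. Every reachable pair occurs. So the two limits are equal exactly when (5) holds, and Theorem 9 decides this. ∎

## 6 Conclusions

Equality of limits is decidable for a counter, for linear recursion, and for linear recursion whose base cases use a counter. The proofs require no correspondence between the runs of the two programs. They rest on two dimension counts, each of which forces periodicity in a witness.

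The method has clear limits. A stack over two symbols can give operators of exponential growth, so Theorem 5 does not apply. Two recursive calls in one rule introduce a sum over splitting points, which the elimination in Theorem 6 does not handle. Multiplicity equivalence of arbitrary context-free grammars remains open.

**Related work.** The view of results as limits in a QARS, and the question of their uniqueness, come from Faggian [5] and Faggian and Guerrieri [6].

Earlier decidability results restrict the output or the non-determinism. Forejt, Jančar, Kiefer and Worrell [7] treat probabilistic pushdown automata over one letter. Balaji et al. [1] treat multiplicity equivalence restricted to a given bounded language. Mathew et al. [12] treat weighted one-counter automata in which the input determines the counter value. For deterministic machines, equivalence is decidable by Valiant and Paterson [19] for a counter, and by Sénizergues [18] for a stack. The theorem of Harju and Karhumäki [8] on multitape automata, with Worrell's randomized algorithm [20], covers linear grammars whose centre is marked in the output. Theorem 6 needs no marker.

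Several ingredients are classical. Passing from linear growth to periodicity by counting irreducible words is the idea of Bergman's gap theorem [2]. The triangular independence argument goes back to Schützenberger [16]. Variables indexed by letter and position form the letterplace encoding [10], and elimination by comparing dimensions is in the spirit of Lipshitz [11]. Substituting matrices for letters was applied to multiplicity equivalence by Raz [14]. Expressing least solutions in the theory of the reals is standard for recursive probabilistic systems [3, 4]. The new ingredients are Theorems 5 and 6, which confine some witness to a family on which these tools are complete.
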